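\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\renewcommand{\IEEEQED}{\IEEEQEDopen}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\zdeg}{\text{$z$-$\deg$}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\LT}{\mathrm{lt}}
\DeclareMathOperator{\score}{score}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newtheorem*{algQ}{Algorithm Q}

\begin{document}

\title{A Short Proof of the Interpolation Theorem \\ for Soft-Decision Decoding of Hermitian Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Lee and O'Sullivan's soft-decision decoder for Hermitian codes rests on an explicit basis of a module attached to a multiplicity matrix. We give a short proof of their result. First we write a basis in closed form, using Frobenius powers and Lagrange interpolation in place of local expansions and Hermite interpolation. Then we show by a single dimension count that it generates the module. Cancelling leading terms yields the $Q$-polynomial in $O(l^5q^7)$ field operations, in the setting where the original bound was $O(l^5q^{10})$.
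\end{abstract}

\section{Introduction}

Koetter and Vardy \cite{kv} obtained a soft-decision decoder for Reed-Solomon codes by letting the channel output choose the multiplicities in the list decoder of Guruswami and Sudan \cite{gs}. Lee and O'Sullivan \cite{lo} carried this over to Hermitian codes of length $q^3$. Their main result concerns the interpolation step, and has three parts.
\begin{itemize}
\item[(a)] Every codeword whose score exceeds the weighted degree of the $Q$-polynomial is given by a root of that polynomial, and the degree is bounded by counting monomials.
\item[(b)] For every multiplicity matrix and every $l$, the interpolating polynomials of $z$-degree at most $l$ form an $\F[x]$-module with an explicit basis of products.
\item[(c)] If $l$ bounds the $z$-degree of the $Q$-polynomial, then that polynomial can be computed from the basis, at a total cost of $O(l^5q^{10})$ multiplications.
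\end{itemize}
The core is (b), which is reached in \cite{lo} in three stages. An induction on the multiplicity matrix, justified in completed local rings, reduces the problem to certain ideals of the coordinate ring. Bases of these ideals are then found by a separate argument. Finally the factors in those bases are constructed by expanding $y$ in a power series at each point, with the help of automorphisms of the curve, and solving a Hermite interpolation problem.

In this work, we prove (a), (b), and (c) without that induction, and with no completions, power series, or Hermite interpolation. Two observations suffice. First, on the Hermitian curve, the $q^2$th power of $y-f(x)$ again has the form $y-F(x)$. So a function of this form that merely passes through given points can be made to vanish there to any order, at all the points at once. Second, in the whole polynomial ring, before the $z$-degree is truncated, the proposed generators and the interpolation conditions have the same codimension: both are obtained by adding up $1+2+\dots+m$ over the entries $m$ of the matrix. This one count proves (b), and the first two stages of \cite{lo} come out as a corollary. The estimate in (c) improves to $O(l^5q^7)$.

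The shape of the generators is due to Lee and O'Sullivan. For Reed-Solomon codes, see Alekhnovich \cite{alekhnovich} and the account of Xing, Chen, and Bossert \cite{xcb}, where generation is proved by a lemma on leading coefficients and a descending induction. Comparing codimensions is a familiar device. It is used in \cite[Proposition 7]{lo} for the second stage alone, and by Lax \cite{lax} and Matsumoto, Ruano, and Geil \cite{mrg} for hard-decision decoding with equal multiplicities. Gaining precision by Frobenius powers is the idea behind Teichm\"uller representatives; we have not seen it used to construct these generators. Part (a) follows the argument of \cite{gs,kv}. For (c), we replace the Gr\"obner conversion of \cite{lo2} by the reduction of Mulders and Storjohann \cite{ms}, a known alternative \cite{nb,xcb} whose short proof we include. Other interpolation methods \cite{hn,ccj,hhm} impose the local conditions directly. They need local expansions or zero bases at the points, and do not give the formula in (b). Asymptotically faster methods exist, at least for equal multiplicities \cite{nb,hhm}, and we claim no record for speed.

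In Section II, we fix notation and recall the few standard facts on which the proof depends. Section III contains (a). We prove (b) and present the algorithm in Section IV, and we count its operations in Section V. As in \cite{lo}, the count covers the interpolation step, while multiplicity assignment and root-finding are left to \cite{kv} and \cite{ws}.

\section{Preliminaries}

\subsection{Hermitian curves and codes}

Let $\F$ be the field with $q^2$ elements, and let $R=\F[x,y]$, with
\[
	y^q+y=x^{q+1},
\]
be the coordinate ring of the Hermitian curve. It has the basis $1,y,\dots,y^{q-1}$ over $\F[x]$, and degrees in $x$ and $y$ always refer to this representation. We use the following facts; see \cite{stichtenoth}.
\begin{itemize}
\item[(i)] There are $n=q^3$ affine rational points $P_i=(\ga_i,\gb_i)$, exactly $q$ on each line $x=\ga$ with $\ga\in\F$.
\item[(ii)] The curve is smooth, so the maximal ideal $\frakm_{P_i}$ of $R$ satisfies $\dim_\F R/\frakm_{P_i}^k=k$.
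\item[(iii)] There is one point $P_\infty$ at infinity. The functions $x^ay^j$ with $j<q$ have distinct pole orders $qa+(q+1)j$ there. A nonzero element of $R$ has as many zeros, counted with multiplicity, as its pole order at $P_\infty$.
\end{itemize}
By (i), any prescribed values at $P_1,\dots,P_n$ are taken by an element of $R$ of $x$-degree less than $q^2$. To find it, interpolate in $y$ on each line $x=\ga$, and then interpolate each of the $q$ coefficients in $x$. This takes $O(q^5)$ operations in $\F$.

Fix a positive integer $u$, and let $\calL(uP_\infty)$ be the space of elements of $R$ with pole order at most $u$. The Hermitian code $C_u$ consists of the vectors $\ev(\mu)=(\mu(P_1),\dots,\mu(P_n))$ with $\mu\in\calL(uP_\infty)$.

\subsection{Monomials}

The monomials $x^ay^jz^k$ with $j<q$ form a basis of $R[z]$ over $\F$. We order them by the weighted degree
\[
	\deg_u(x^ay^jz^k)=qa+(q+1)j+uk,
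\]
and by $k$ in case of a tie. By (iii), this is a total order. It is preserved under multiplication by $x$, and only finitely many monomials lie below a given one. The leading term $\LT(f)$ of a nonzero $f\in R[z]$ refers to this order, and $\deg_u(f)$ is its weighted degree. We write $R[z]_l$ for the set of polynomials of $z$-degree at most $l$.

\section{Algebraic soft-decision decoding}

A multiplicity matrix is an array $M=[m_{i\gamma}]$ of nonnegative integers indexed by $1\le i\le n$ and $\gamma\in\F$. Let $\frakm_{(P_i,\gamma)}$ be the maximal ideal of $R[z]$ generated by $\frakm_{P_i}$ and $z-\gamma$. Put
\[
	I_M=\bigcap_{i,\gamma}\frakm_{(P_i,\gamma)}^{m_{i\gamma}},\qquad
	I_{M,l}=I_M\cap R[z]_l,\qquad
	D=\sum_{i,\gamma}\binom{m_{i\gamma}+1}{2}.
\]

\begin{lem}\label{lem:codim}
The ideal $I_M$ has codimension $D$ in $R[z]$.
\end{lem}

\begin{IEEEproof}
Expanding in powers of $z-\gamma$, we have
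\[
	\frakm_{(P_i,\gamma)}^m=\bigoplus_{k\ge0}\frakm_{P_i}^{\max(m-k,0)}(z-\gamma)^k.
\]
By (ii), this has codimension $m+(m-1)+\dots+1$. The codimensions add up by the Chinese remainder theorem.
\end{IEEEproof}

The $Q$-polynomial is the nonzero element $Q$ of $I_M$ with the smallest leading monomial; it is unique up to a scalar. The score of $c\in\F^n$ is $\score_M(c)=\sum_i m_{ic_i}$. Let $w$ be the least integer such that more than $D$ monomials have weighted degree at most $w$.

\begin{prop}\label{prop:decode}
We have $\deg_u(Q)\le w$ and $\zdeg(Q)\le\lfloor w/u\rfloor$. If $0\ne f\in I_M$ and $\mu\in\calL(uP_\infty)$ satisfy $\score_M(\ev(\mu))>\deg_u(f)$, then $f(\mu)=0$.
\end{prop}

\begin{IEEEproof}
Any $D+1$ monomials are linearly dependent modulo $I_M$, which gives the two bounds. Let $c=\ev(\mu)$. Substituting $\mu$ for $z$ maps $\frakm_{(P_i,c_i)}$ into $\frakm_{P_i}$, so $f(\mu)$ vanishes to order at least $m_{ic_i}$ at each $P_i$. Its pole order is at most $\deg_u(f)$. Hence $f(\mu)=0$ by (iii).
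\end{IEEEproof}

\begin{ex}
We borrow the data of the running example of \cite{lo}. Here $q=2$, $\F=\set{0,1,\omega,\omega^2}$, and the points $P_1,\dots,P_8$ are
\[
	(0,0),(0,1),(1,\omega),(1,\omega^2),(\omega,\omega),(\omega,\omega^2),(\omega^2,\omega),(\omega^2,\omega^2).
\]
With one column for each point and one row for each of $\gamma=0,1,\omega,\omega^2$, let
\[
M=\begin{bmatrix}
3 & 0 & 0 & 0 & 2 & 4 & 5 & 2 \\
2 & 0 & 3 & 0 & 0 & 0 & 0 & 0 \\
0 & 0 & 0 & 5 & 1 & 0 & 0 & 2 \\
0 & 4 & 0 & 0 & 0 & 0 & 0 & 0
\end{bmatrix}.
\]
Then $D=75$.
\end{ex}

\section{An interpolation algorithm}

\subsection{The factors in $z$}

For each $i$, list the pairs $(k,\gamma)$ with $1\le k\le m_{i\gamma}$ in an order in which $k$ never increases, and continue the list with $(0,0),(0,0),\dots$. Denote its entries by $(n_i^{(s)},\gamma_i^{(s)})$ for $s=0,1,2,\dots$. The greedy choices in Algorithm B of \cite{lo} produce such a list. Since the entry $m_{i\gamma}$ contributes $1+2+\dots+m_{i\gamma}$,
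\begin{equation}\label{eq:sum}
	\sum_{s\ge0}\sum_{i=1}^n n_i^{(s)}=D.
\end{equation}
For each $r\ge0$, choose $h^{(r)}\in R$ with $h^{(r)}(P_i)=\gamma_i^{(r)}$ whenever $n_i^{(r)}>0$. Define
\[
	\pi_s=\prod_{0\le r<s}(z-h^{(r)}),\qquad J_s=\bigcap_{i=1}^n\frakm_{P_i}^{n_i^{(s)}}.
\]

\begin{lem}\label{lem:z}
For every $s$, we have $J_s\pi_s\subset I_M$.
\end{lem}

\begin{IEEEproof}
Fix $i$ and $\gamma$. The pairs $(k,\gamma)$ with $n_i^{(s)}<k\le m_{i\gamma}$ all come before position $s$ in the $i$th list. So at least $m_{i\gamma}-n_i^{(s)}$ factors of $\pi_s$ lie in $\frakm_{(P_i,\gamma)}$. An element of $J_s$ lies in the $n_i^{(s)}$th power of this ideal.
\end{IEEEproof}

\subsection{The factors in $x$ and $y$}

Fix $s$. On each line $x=\ga$, number the $q$ points $0,1,\dots,q-1$ so that $n_i^{(s)}$ never increases. Let $L_{s,t}$ be the set of indices $i$ of the points numbered $t$. The sets $L_{s,0},\dots,L_{s,q-1}$ partition $\set{1,\dots,n}$, and each contains one point of every line. Put
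\[
	d_{s,t}=\prod_{i\in L_{s,t}}(x-\ga_i)^{n_i^{(s)}},
\]
and let $f_{s,t}\in\F[x]$ be the Lagrange polynomial of degree less than $q^2$ with $f_{s,t}(\ga_i)=\gb_i$ for $i\in L_{s,t}$.

Let $\kappa=q^{2\nu}$ be the least power of $q^2$ that is at least as large as every entry of $M$. The equation of the curve gives $y^{q^2}=y+x^{q^2+q}-x^{q+1}$. Iterating, we obtain for every $f\in\F[x]$
\begin{equation}\label{eq:frob}
	(y-f)^\kappa=y+\tau-f(x^\kappa),\qquad\text{where}\quad
	\tau=\sum_{0\le j<\nu}\bigl(x^{q^2+q}-x^{q+1}\bigr)^{q^{2j}}\in\F[x].
\end{equation}

\begin{lem}\label{lem:y}
For $0\le t<q$, the element $\eta_{s,t}=\prod_{0\le j<t}(y-f_{s,j})^\kappa$ is monic of degree $t$ in $y$, and $d_{s,t}\eta_{s,t}\in J_s$.
\end{lem}

\begin{IEEEproof}
The first claim is clear from \eqref{eq:frob}. Let $i\in L_{s,j}$. If $j<t$, then $(y-f_{s,j})^\kappa\in\frakm_{P_i}^\kappa$, and $\kappa\ge n_i^{(s)}$. If $j\ge t$, then $(x-\ga_i)^{n_i^{(s)}}$ divides $d_{s,t}$ because of the numbering.
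\end{IEEEproof}

\subsection{A basis of the module $I_{M,l}$ over $\F[x]$}

We say that $b\in R[z]$ is \emph{monic of type $(s,t)$} if it has $z$-degree $s$ and its coefficient of $z^s$ is monic of degree $t$ in $y$.

\begin{thm}\label{thm:basis}
For every $M$ and every $l\ge0$, the polynomials
\begin{equation}\label{eq:basis}
	d_{s,t}\prod_{0\le j<t}(y-f_{s,j})^\kappa\prod_{0\le r<s}(z-h^{(r)}),\qquad 0\le s\le l,\quad 0\le t<q,
\end{equation}
form a basis of $I_{M,l}$ over $\F[x]$. More generally, so do the polynomials $d_{s,t}b_{s,t}$ whenever each $b_{s,t}$ is monic of type $(s,t)$ and $d_{s,t}b_{s,t}\in I_M$.
\end{thm}

\begin{IEEEproof}
By Lemmas \ref{lem:z} and \ref{lem:y}, the choice $b_{s,t}=\eta_{s,t}\pi_s$ meets the hypotheses. So it suffices to prove the general statement, and we may use this choice to define $b_{s,t}$ for $s>l$.

The $b_{s,t}$ are related to the $y^tz^s$ by a triangular change of basis with ones on the diagonal. Thus they form a basis of $R[z]$ over $\F[x]$, and those with $s\le l$ form a basis of $R[z]_l$. By \eqref{eq:sum}, the submodule $\bigoplus_{s,t}\F[x]\,d_{s,t}b_{s,t}$ of $I_M$ has codimension
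\[
	\sum_{s,t}\deg d_{s,t}=\sum_{s}\sum_i n_i^{(s)}=D
\]
in $R[z]$. By Lemma \ref{lem:codim}, it is all of $I_M$. Intersecting with $R[z]_l$ leaves the summands with $s\le l$.
\end{IEEEproof}

\begin{ex}[continued]
The nonzero rows of $[n_i^{(s)}]$ and the degrees of the $d_{s,t}$ are as follows.
\[
\begin{array}{c|cc|cc|cc|cc|cc}
s&P_1&P_2&P_3&P_4&P_5&P_6&P_7&P_8&\deg d_{s,0}&\deg d_{s,1}\\\hline
0&3&4&3&5&2&4&5&2&18&10\\
1&2&3&2&4&1&3&4&2&14&7\\
2&2&2&1&3&1&2&3&1&10&5\\
3&1&1&0&2&0&1&2&1&6&2\\
4&1&0&0&1&0&0&1&0&3&0
\end{array}
\]
The last two columns add up to $75=D$. We have $L_{0,0}=\set{2,4,6,7}$, $f_{0,0}=\omega^2x^3+\omega^2x^2+\omega x+1$, and $\kappa=16$. Then \eqref{eq:frob} gives, with no further arithmetic,
\[
	\eta_{0,1}=y+(x^{24}+x^{12}+x^6+x^3)+(\omega^2x^{48}+\omega^2x^{32}+\omega x^{16}+1).
\]
\end{ex}

The algorithm below needs only Theorem \ref{thm:basis}. We record its consequences in the form in which they appear in \cite{lo}.

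\begin{cor}\label{cor:lo}
We have $I_{M,l}=\bigoplus_{s=0}^lJ_s\pi_s$. Moreover, if $\eta'_t\in R$ is monic of degree $t$ in $y$ and $d_{s,t}\eta'_t\in J_s$ for $0\le t<q$, then these $q$ products form a basis of $J_s$ over $\F[x]$.
\end{cor}

\begin{IEEEproof}
The sum is direct since $\pi_s$ is monic of degree $s$ in $z$. It lies in $I_{M,l}$ by Lemma \ref{lem:z}, and it contains the basis \eqref{eq:basis}. For the second claim, take $l=s$ and replace $\eta_{s,t}$ by $\eta'_t$ in \eqref{eq:basis}. By Theorem \ref{thm:basis}, we still have a basis, and each of its members lies in one summand. Those in $J_s\pi_s$ therefore form a basis of that summand.
\end{IEEEproof}

The first claim is Corollary 6 of \cite{lo}, and shows that Algorithm B there is correct for any choice of generators of the $J_s$. The second contains Proposition 7 of \cite{lo}. Indeed, any $n$ nonnegative integers occur as $n_1^{(0)},\dots,n_n^{(0)}$, and that proposition takes $\eta'_t=\prod_{j<t}(y-F_j)$ with $F_j\in\F[x]$, where $y-F_j$ is assumed to supply, at the points of $L_{s,j}$, the order of vanishing that $d_{s,t}$ lacks.

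\subsection{Finding the $Q$-polynomial}

If $M=0$, then $Q=1$. So assume $M\ne0$. Then $\delta=d_{0,0}$ is a nonconstant polynomial in $x$. It is the first element of \eqref{eq:basis}, so $\delta R[z]\subset I_M$. We keep degrees small by reducing coefficients in $\F[x]$ modulo $\delta$.

\begin{algQ}
The input is $M\neq 0$ and a positive integer $l\ge\zdeg(Q)$. The output is $Q$.
\begin{itemize}
\item[Q1.] For $0\le s\le l$ and $0\le t<q$, set $g_{s,t}\leftarrow d_{s,t}\cdot(\eta_{s,t}\pi_s\bmod\delta)$.
\item[Q2.] While two members $g$, $g'$ of this family satisfy $\LT(g)=cx^e\LT(g')$ with $c\in\F$ and $e\ge0$, set
\[
	g\leftarrow g-cx^eg'.
\]
\item[Q3.] Return the member with the smallest leading monomial.
\end{itemize}
\end{algQ}

\begin{prop}\label{prop:correct}
Algorithm Q terminates and returns the $Q$-polynomial.
\end{prop}

\begin{IEEEproof}
Reduction modulo $\delta$ leaves $\eta_{s,t}\pi_s$ monic of type $(s,t)$ and changes it by an element of $I_M$. So step Q1 gives a basis of $I_{M,l}$ by Theorem \ref{thm:basis}. Each replacement in step Q2 turns a basis into a basis and lowers one leading monomial. Hence the loop ends.

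At that point, the leading monomials of the members involve distinct products $y^jz^k$. So in a nonzero combination $\sum_g a_gg$ with $a_g\in\F[x]$, the nonzero summands have distinct leading monomials, and the largest of them survives. Thus no nonzero element of $I_{M,l}$ has a smaller leading monomial than the output. Since $Q\in I_{M,l}$, the output is $Q$.
\end{IEEEproof}

\section{Complexity Analysis}

We assume $u\le2n$. No code is lost, since the interpolation in Section II shows that $C_{2n}$ is already all of $\F^n$. Put
\[
	\Delta=\deg\delta=\sum_{\ga\in\F}\max\set{m_{i\gamma}\mid \ga_i=\ga,\ \gamma\in\F},\qquad
	\lambda=\max(l,\Delta/q^2).
\]
Note that $\deg d_{s,t}\le\Delta$ for all $s,t$. The estimate in \cite[Section V]{lo} takes these degrees to be at most $lq^2$, that is, $\lambda=l$. This holds, for instance, if no entry of $M$ exceeds $l$. We treat every $M$, using only schoolbook arithmetic.

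\begin{thm}\label{thm:cost}
Algorithm Q takes $O(l^3\lambda^2q^7)$ operations in $\F$. In particular, it takes $O(l^5q^7)=O(l^5n^{7/3})$ operations if $\Delta\le lq^2$. If instead $l\ge\lfloor w/u\rfloor$, it takes $O(l^5q^8)$ operations.
\end{thm}

\begin{IEEEproof}
First consider step Q1. A product in $\F[x]$ modulo $\delta$ costs $O(\lambda^2q^4)$ operations, so a product in $R$ modulo $\delta$ costs $O(\lambda^2q^6)$. The latter bound also covers the computation of one $h^{(r)}$, one $f_{s,t}$, or one $d_{s,t}$. It covers one $(y-f_{s,t})^\kappa\bmod\delta$ as well. Indeed, in \eqref{eq:frob} we have $\kappa\le q^2\Delta$ and $\deg\tau\le2\kappa$, so $x^\kappa$ and $\tau$ are reduced by long division in $O(q^2\Delta^2)$ operations, and then $f_{s,t}(x^\kappa)$ needs at most $q^2$ products in $\F[x]$ modulo $\delta$ by Horner's rule. There are $O(lq)$ such items. Multiplying them out to get the $\pi_s$, the $\eta_{s,t}$, and the $g_{s,t}$ takes $O(l^2q)$ products in $R$. So step Q1 costs $O(l^2\lambda^2q^7)$.

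Next consider step Q2. Initially each $g_{s,t}$ has weighted degree less than $2q\Delta+q^2+ul=O(\lambda q^3)$. At most $l+1$ monomials of $R[z]_l$ share a weighted degree, so the number $K$ of monomials within this bound is $O(l\lambda q^3)$. As leading monomials only decrease, no other monomial ever occurs. Each replacement costs $O(K)$ operations, and each of the $q(l+1)$ members is replaced at most $K$ times. The total is $O(qlK^2)=O(l^3\lambda^2q^7)$.

Finally, let $l\ge\lfloor w/u\rfloor$. The monomials of weighted degree at most $w$ then lie in $R[z]_l$, so $D<(l+1)(w+1)\le u(l+1)^2$. By the Cauchy-Schwarz inequality, $\Delta^2\le q^2\sum_{i,\gamma}m_{i\gamma}^2\le2q^2D=O(l^2q^5)$. Hence $\lambda^2=O(l^2q)$.
\end{IEEEproof}

\section{Conclusion}

We gave a self-contained proof of Lee and O'Sullivan's result: part (a) is Proposition \ref{prop:decode}, part (b) is Theorem \ref{thm:basis} with Corollary \ref{cor:lo}, and part (c), with a better exponent, is Proposition \ref{prop:correct} with Theorem \ref{thm:cost}. The decoder computes the same $Q$-polynomial as in \cite{lo}, so its error performance is unchanged.

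The dimension count makes little use of the particular curve, whereas the identity \eqref{eq:frob} depends on the form of its equation. It would be interesting to know which other curves used in coding admit an equally direct way to raise the order of vanishing.

\begin{thebibliography}{99}

\bibitem{kv}
R.~Koetter and A.~Vardy, ``Algebraic soft-decision decoding of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp.~2809--2825, 2003.

\bibitem{gs}
V.~Guruswami and M.~Sudan, ``Improved decoding of Reed-Solomon and algebraic-geometry codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~1757--1767, 1999.

\bibitem{lo}
K.~Lee and M.~E. O'Sullivan, ``Algebraic soft-decision decoding of Hermitian codes,'' arXiv:0807.4995, 2008. Statement numbers refer to this preprint.

\bibitem{alekhnovich}
M.~Alekhnovich, ``Linear Diophantine equations over polynomials and soft decoding of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~2257--2265, 2005.

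\bibitem{xcb}
J.~Xing, L.~Chen, and M.~Bossert, ``Algebraic soft decoding of Reed-Solomon codes using module minimization,'' arXiv:1712.00938, 2017.

\bibitem{lax}
R.~F. Lax, ``Generic interpolation polynomial for list decoding,'' \emph{Finite Fields Appl.}, vol.~18, pp.~167--178, 2012.

\bibitem{mrg}
R.~Matsumoto, D.~Ruano, and O.~Geil, ``Generalization of the Lee-O'Sullivan list decoding for one-point AG codes,'' \emph{J. Symbolic Comput.}, 2013; arXiv:1203.6129.

\bibitem{lo2}
K.~Lee and M.~E. O'Sullivan, ``List decoding of Hermitian codes using Gr\"obner bases,'' \emph{J. Symbolic Comput.}, vol.~44, pp.~1662--1675, 2009.

\bibitem{ms}
T.~Mulders and A.~Storjohann, ``On lattice reduction for polynomial matrices,'' \emph{J. Symbolic Comput.}, vol.~35, pp.~377--401, 2003.

\bibitem{nb}
J.~S.~R. Nielsen and P.~Beelen, ``Sub-quadratic decoding of one-point Hermitian codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, pp.~3225--3240, 2015.

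\bibitem{hn}
T.~H{\o}holdt and R.~R. Nielsen, ``Decoding Hermitian codes with Sudan's algorithm,'' in \emph{Proc. AAECC-13}, Lecture Notes in Computer Science, vol.~1719. Springer, 1999.

\bibitem{ccj}
L.~Chen, R.~A. Carrasco, and M.~Johnston, ``Soft-decision list decoding of Hermitian codes,'' \emph{IEEE Trans. Commun.}, vol.~57, pp.~2169--2176, 2009.

\bibitem{hhm}
C.~Hu, J.~Huang, and G.~Ma, ``List decoding of algebraic geometry codes via low-degree projections,'' arXiv:2612.28619, 2026.

\bibitem{ws}
X.-W. Wu and P.~H. Siegel, ``Efficient root-finding algorithm with application to list decoding of algebraic-geometric codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~2579--2587, 2001.

\bibitem{stichtenoth}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}. Berlin: Springer, 1993.

\end{thebibliography}

\end{document}
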